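# The sharp confounding threshold for sparse nonlinear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Shah study the estimation of an $s$-sparse causal effect in a nonlinear regression with $p$ covariates, $n$ observations and latent confounders of strength $r$. Their main theorem asserts the unconfounded rate when $r\gtrsim p(\log p/n)^{1/6}$ and $s\log p=o(\sqrt n)$, among other conditions. We show that for linear, logistic and probit regression the sharp threshold is
$$r\asymp \frac{n}{s\log p}+\sqrt{\frac pn},$$
and that $s\log p\le cn$ suffices. For Hölder classes of links we find the minimax rate, up to a logarithm, whenever $r\ge C\sqrt{p/n}$. The estimator uses complex-valued estimates of the confounders, whose errors cancel inside analytic functions. Our lower bound also shows that the result of Wang and Shah needs a correction.

## 1. Setting and results

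We observe $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, where
$$Y=f(\eta)+\varepsilon,\qquad \eta=X^\top\beta^0+U^\top\delta^0,\qquad X=\Gamma^\top U+Z .$$
The link $f$ is known and $U\in\mathbb R^q$ is unobserved.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. A random vector $\xi$ is *$K$-sub-Gaussian* if $\mathbb E e^{v^\top\xi}\le e^{K^2|v|^2/2}$ for all $v$. Fix $K\ge4$ and assume the following.

* **(A1)** $1\le q\le K$. The vectors $U$ and $Z$ are independent and $K$-sub-Gaussian, with $\operatorname{Cov}U=I$ and $\operatorname{Cov}Z\succeq I/K$. The columns of $\Gamma$ have norm at most $K$.
* **(A2)** $|\delta^0|\le K$ and $\mathbb E\eta^2\le K^2$. Given $(X,U)$, the noise $\varepsilon$ is $K$-sub-Gaussian, and hence centred.
* **(A3)** $f$ is $K$-Lipschitz, $|f(0)|\le K$, and for each $T$ we have $f'\ge\kappa(T)>0$ almost everywhere on $[-T,T]$.

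Conditions (A1) and (A2) are the distributional assumptions of Wang and Shah [1], including the eigenvalue condition under which they verify their restricted eigenvalue event. Positivity of $f'$ is also used in their proof. The coordinates of $Z$ may be dependent, and the confounders may have very different strengths.

For $s,r\ge1$, let $\mathcal M_f(s,r)$ be the set of such models with $\|\beta^0\|_0\le s$ and $\lambda_{\min}(\Gamma\Gamma^\top)\ge r$. For $\alpha\ge1$, call $f$ *$\alpha$-smooth* if
$$|f^{(k)}(x)-f^{(k)}(y)|\le K|x-y|^{\alpha-k},\qquad k=\lceil\alpha\rceil-1 .$$
Every link satisfying (A3) is 1-smooth. Put
$$\lambda=\sqrt{\log(pn)/n},\qquad \nu=1+\sqrt{p/n}.$$

### Previous results

Take $p\ge n$. Without confounding, the squared $\ell_2$ error is of order $s\log p/n$. We call this the *oracle rate*.

For generalised linear models, Ouyang, Tan and Xu [2] assume $r\asymp p$. The weakest condition I know for nonlinear links is that of [1, Theorem 2]. It states the oracle rate for the generalised LAVA estimator, tuned using $r$, when
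$$r\gtrsim\max\Big\{p\Big(\frac{\log p}{n}\Big)^{1/6},\,p^{5/6}\Big\},\quad s\log p\,\max\Big\{\frac1{\sqrt n},\frac{\sqrt p}{r}\Big\}\to0,\quad \log p=o(n^{1/7}).\tag{1}$$

For the identity link, the bound of Ćevid, Bühlmann and Meinshausen [3, Corollary 1] gives the oracle $\ell_1$ rate when $r\gtrsim p/(s\log p)$. Guo, Ćevid and Bühlmann [4], who also construct confidence intervals, assume $r\gg n+\sqrt p+p/n$ up to logarithms.

### New results

**Theorem 1 (upper bound).** Fix $m\ge1$ and $\alpha\ge1$. There are constants $c,C>0$, depending only on $K,\kappa,m,\alpha$, and an estimator $\hat\beta$ that does not use $s$, $q$ or $r$, with the following property. If $s\lambda^2\le c$ and $r\ge C\nu$, then for every model in $\mathcal M_f(s,r)$, with probability at least $1-Cn^{-m}$,
$$|\hat\beta-\beta^0|^2+\lambda\|\hat\beta-\beta^0\|_1\le C\Big(\frac{s\log(pn)}n+\frac1r+T_f\Big).$$
Here $T_f=0$ for the identity, logistic and probit links, and $T_f=\{p/(nr^2)\}^\alpha$ for any $\alpha$-smooth link.

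Call $R$ a *lower bound* if every estimator, possibly randomised, satisfies $|\hat\beta-\beta^0|^2\ge R$ with probability at least $1/4$ under some model in $\mathcal M_f(s,r)$.

**Theorem 2 (lower bounds).** Let $p\ge n\ge C$, $p\ge Cs$ and $1\le r\le p$.

(a) For every link satisfying (A3), a lower bound is
$$c\min\Big\{1,\ \frac{s\log(p/s)}n\Big(1+\frac{p}{nr^2}\Big)+\frac1r\Big\}.$$
For the logistic and probit links this remains true if $Y$ is required to be binary.

(b) If $\sqrt{p/n}\le r\le\sqrt p$, there is an $\alpha$-smooth link, depending on $(n,p,r)$ and with $1/2\le f'\le3/2$, for which $c\{p/(nr^2\log n)\}^\alpha$ is a lower bound.

The two theorems give the following at once.

**Corollary 3.** Let $p\ge n$, $1\le r\le p$, $s\log p/n\to0$, and $s\le p^{1-\epsilon}$ for a fixed $\epsilon>0$. For the identity, logistic and probit links, put
$$r^*=\frac n{s\log p}+\sqrt{\frac pn}.$$
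The oracle rate is attainable if $r\ge Cr^*$, and is unattainable if $r/r^*\to0$. For all $r\ge C\sqrt{p/n}$, the minimax rate is $s\log p/n+1/r$.

For the worst $\alpha$-smooth link, the $\ell_2$ bound of Theorem 1 is optimal up to a factor $(\log n)^\alpha$ in its last term.

The table compares the strengths required for the oracle rate, for bounded $s$ and ignoring logarithms.

| Result | Link | Required $r$ | At $p=n^3$ |
|---|---|---|---|
| [2] | generalised linear | $p$ | $n^3$ |
| [1] | nonlinear | $pn^{-1/6}$ | $n^{17/6}$ |
| [4] | identity | $n+\sqrt p+p/n$ | $n^2$ |
| Theorem 1 | any satisfying (A3) | $n+\sqrt p$ | $n^{3/2}$ |
| Theorem 1 | identity, logistic, probit | $n+\sqrt{p/n}$ | $n$ |

### A correction to [1]

Take $p=n$, $s=q=1$ and $r=n^{0.9}$. Section 4.1 gives two models with the same observable law and the same confounder strength, whose coefficients differ by $n^{-0.45}/4$. Both satisfy Assumptions 1–3 of [1]. Theorems 2 and 6 of [1] would together give an error $O(\sqrt{\log n/n})$ in both models, which is impossible.

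The proof in [1] uses its Lemma 11, which claims that $|(A+B)^{-1}x|\le|A^{-1}x|$ for $A\succ0$ and $B\succeq0$. This fails for $A=\operatorname{diag}(1,10)$, $B$ the all-ones matrix and $x=(0,1)^\top$, since $\sqrt5/21>1/10$.

Under (1) we eventually have $p/(nr^2)\le1/n$. So Theorem 1 recovers both the $\ell_2$ and $\ell_1$ rates stated in [1] whenever $r\gtrsim n/(s\log p)$, and Theorem 2 shows that this proviso is necessary. No result of [1] is used below.

## 2. The estimator

In Sections 2 and 3 the sample consists of five blocks $I_1,\dots,I_5$, each of size $n$. This affects only constants. Bold letters such as $\mathbf X_j$ denote the data matrix of block $j$. Transposes never involve complex conjugation.

### 2.1 Analytic scores

Let $0<h\le1/3$. An *$(h,a)$-score* is a function $\psi(y,z)=g(z)-yw(z)$, where $g$ and $w$ are entire, are real on $\mathbb R$, and satisfy
$$(1+|z|)\big(|g|+|g'|+|w|+|w'|\big)(z)\le Ce^{(\operatorname{Im}z)^2/h^2}\qquad(z\in\mathbb C),\tag{2}$$
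$$w(x)\ge e^{-x^2},\qquad |g(x)-f(x)w(x)|\le a\qquad(x\in\mathbb R).\tag{3}$$

**Lemma 4.** The identity, logistic and probit links have $(1/3,0)$-scores. An $\alpha$-smooth link has an $(h,Ch^\alpha)$-score for each $h\le1/3$, with constants independent of $h$.

*Proof.* For the logistic link take $g=e^{z-z^2}$ and $w=(1+e^z)e^{-z^2}$. For the identity and probit links take $w=e^{-z^2}$ and $g=fw$. The probit link is entire with $|f(x+iy)|\le1+|y|e^{y^2/2}$. In all three cases (2) follows from $|e^{-z^2}|=e^{y^2-x^2}$, where $z=x+iy$.

For an $\alpha$-smooth link, let $\varphi$ be the standard normal density. Choose $\mathcal K$ to be a polynomial times $\varphi$, with integral 1 and vanishing moments of orders $1,\dots,\lceil\alpha\rceil-1$. This is possible because Gaussian moment matrices are positive definite. The function
$$f_h(z)=h^{-1}\int\mathcal K\big((z-t)/h\big)f(t)\,dt$$
is entire, and Taylor's theorem gives $|f_h-f|\le Ch^\alpha$ on $\mathbb R$.

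Since $\int|\mathcal K(x+iy)|\,dx\le Ce^{2y^2/3}$ and $|f'|\le K$, both $|f_h'(z)|$ and $|f_h(z)|/(1+|z|)$ are at most $Ce^{2y^2/(3h^2)}$. Take $w=e^{-z^2}$ and $g=f_hw$. The left side of (2) is then at most $Ce^{2y^2+2y^2/(3h^2)}\le Ce^{y^2/h^2}$. ∎

### 2.2 Construction

The constants $C_1,\dots,C_4$ are chosen in the proof. If some step is undefined, output $\hat\beta=0$.

**Step 1 (pilot).** Let $LDR^\top$ be the part of the singular value decomposition of $n^{-1}\mathbf X_1\mathbf X_2^\top$ with singular values exceeding $C_1\nu$. Let $\hat q$ be their number and $\hat r$ the smallest of them. Set
$$W=n^{-1/2}\mathbf X_2^\top RD^{-1},\qquad V=W^\top X .$$

**Step 2 (complex proxy).** For $k\in I_3$ draw independent weights $\omega_k=2e^{i\vartheta_k}$, where $\vartheta_k$ has density $(1+\cos\vartheta)/(2\pi)$ on $[0,2\pi]$. Then
$$\mathbb E\omega_k=1,\qquad \mathbb E\omega_k^j=0\quad\text{for all } j\ge2.\tag{4}$$
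Set
$$B=\frac1n\sum_{k\in I_3}\omega_kX_kV_k^\top,\qquad B'=\frac1n\sum_{k\in I_4}X_kV_k^\top,\qquad \hat U=(B^\top B')^{-1}B^\top X .$$
The first identity in (4) preserves the signal. The others remove the errors-in-variables bias.

**Step 3 (regression).** Use the score of Lemma 4. Take $h=1/3$ for the three named links, and otherwise take $h=\min\{1/3,\,C_4(\nu/\hat r+\lambda)\}$. Let $P_n$ denote the average over $I_5$. For real $\theta=(\beta,\delta)$ define
$$\mathcal L(\theta)=P_n\operatorname{Re}\int_0^{X^\top\beta+\hat U^\top\delta}\psi(Y,z)\,dz,$$
$$\Theta=\{\theta:\ \|\beta\|_1\le1/\lambda,\ \ P_n|X^\top\beta|\le C_2,\ \ \|\delta\|_\infty\le C_2\}.$$
Let $\hat\theta=(\hat\beta,\hat\delta)$ be any point of $\Theta$ such that
$$\langle\nabla\mathcal L(\hat\theta),\hat\theta-\theta\rangle+C_3\lambda\big(\|\hat\beta\|_1-\|\beta\|_1\big)\le\lambda^2\qquad\text{for all }\theta\in\Theta.\tag{5}$$

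Every stationary point of $\mathcal L+C_3\lambda\|\beta\|_1$ on $\Theta$ satisfies (5), so no global optimisation is needed. Condition (5) is the stopping rule of the conditional gradient method, whose steps here are linear programs.

### 2.3 Sources of the ideas

* The scale $\sqrt{p/n}$ is the spectral threshold of Baik, Ben Arous and Péché [5]. Avoiding the diagonal of a Gram matrix is familiar from heteroskedastic PCA [6].
* Complex variables are used to correct Gaussian measurement error by Stefanski [7] and by Novick and Stefanski [8]. Those corrections do not apply directly here, because the proxy error has an unknown law and is a function of the covariates themselves.
* Choosing a weight that makes $fw$ smooth follows Butucea and Taupin [9].
* The treatment of stationary points follows Loh and Wainwright [10].

## 3. Proof of Theorem 1

The bound decreases in $r$, so we may take $r=\lambda_{\min}(\Gamma\Gamma^\top)$. Put $\rho=\nu/r$. Both $\rho$ and $\lambda$ may be assumed small. For matrices, $O(\cdot)$ refers to the operator norm. "With high probability" means with probability at least $1-Cn^{-m}$.

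We use three standard facts [11, 12].

* **(T1)** An $n\times k$ matrix with independent $\sigma$-sub-Gaussian rows has norm at most $C\sigma(\sqrt n+\sqrt k)$, with probability at least $1-2e^{-n}$.
* **(T2)** (Bernstein.) Suppose martingale differences satisfy $\mathbb E[e^{|D_k|/\sigma}\mid\text{past}]\le2$. For $t\ge1$, we have $|n^{-1}\sum_{k\le n}D_k|\le C\sigma t\lambda$ with probability at least $1-C(pn)^{-t}$. This applies to centred products of two sub-Gaussian variables.
* **(T3)** (Contraction, [12, Theorem 4.12].) Let $\sigma_i$ be independent random signs, let $\phi_i$ be $A_i$-Lipschitz with $\phi_i(0)=0$, and let $\mathcal T\subset\mathbb R^n$ be bounded. Then
$$\mathbb E\exp\sup_{t\in\mathcal T}\Big|\sum\sigma_i\phi_i(t_i)\Big|\le\mathbb E\exp\Big(2\sup_{t\in\mathcal T}\Big|\sum\sigma_iA_it_i\Big|\Big).$$

Let $P$ denote expectation over a fresh observation, with the sample and the weights held fixed. All $L_k$ norms refer to $P$. A random vector $x\in\mathbb C^q$ *has size $t$* if $Pe^{|x|^2/t^2}\le2$.

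Define
$$\Lambda=\Gamma\Gamma^\top,\quad \Pi=I-\Gamma^\top\Lambda^{-1}\Gamma,\quad F=\Lambda^{-1}\Gamma X=U+\Lambda^{-1}\Gamma Z,\quad N=\Pi X=\Pi Z .$$
Then $X=\Gamma^\top F+N$ and $\|\Lambda^{-1}\Gamma\|=r^{-1/2}$. Both $F$ and $N$ are $C$-sub-Gaussian, and $I\preceq\operatorname{Cov}F\preceq CI$. By (A1),
$$\|X^\top v\|_{L_2}^2\asymp|v|^2+|\Gamma v|^2,\tag{6}$$
and $X^\top v$ is $C\|X^\top v\|_{L_2}$-sub-Gaussian. So its $L_1$, $L_2$ and $L_4$ norms are comparable. In the same way $\eta$ is $C$-sub-Gaussian and $|\beta^0|\le C$. Hence every fixed moment of $Y$ is bounded.

### 3.1 Structure of the proxy

**Lemma 5.** The following hold with high probability.

(i) $\hat q=q$, $\hat r\asymp r$, the vector $V$ is $C$-sub-Gaussian under $P$, and $M=P[FV^\top]$ satisfies $\|M\|+\|M^{-1}\|\le C$. This event depends only on blocks 1 and 2.

(ii) Number block 3 by $k=1,\dots,n$, and put
$$\xi_k=\frac1n\big(N_kV_k^\top-P[NV^\top]\big)M^{-1}\Lambda^{-1},\qquad E_k=\sum_{l\le k}\omega_l\xi_l .$$
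For all $k$,
$$\|E_k\|\le C\rho,\qquad \|\xi_k\|\le C\rho\min\{1,(1+|V_k|)/\sqrt n\}.\tag{7}$$

(iii) $M\hat U=F+Q+J$, where $Q=E_n^\top N$ has size $C\rho$ and $J$ has size $C(\lambda+1/r)$.

*Proof.* (i) We have
$$n^{-1}\mathbf X_1\mathbf X_2^\top=n^{-1}\mathbf F_1\Lambda\mathbf F_2^\top+n^{-1}\mathbf N_1\mathbf N_2^\top .$$
By (T2), the singular values of $\mathbf F_j/\sqrt n$ lie in $[1/2,C]$ for $j=1,2$. So the first term has rank $q$, and its $q$th singular value is of order $r$.

By (T1), $\|\mathbf N_2\|\le C\nu\sqrt n$. Given $\mathbf N_2$, the rows of $\mathbf N_1\mathbf N_2^\top$ are independent and $K\|\mathbf N_2\|$-sub-Gaussian. Thus (T1) gives $\|n^{-1}\mathbf N_1\mathbf N_2^\top\|\le C_1\nu$, which defines $C_1$. Weyl's inequality now gives $\hat q=q$ and $\hat r\asymp r$.

Since $n^{-1/2}\mathbf X_1W=L$,
$$n^{-1/2}\mathbf F_1\Gamma W=L-n^{-1}\mathbf N_1\mathbf N_2^\top RD^{-1}=L+O(\rho).$$
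The columns of $L$ are orthonormal, so the singular values of $\Gamma W$ are of order 1. Also $\Pi W=n^{-1/2}\mathbf N_2^\top RD^{-1}=O(\rho)$. Therefore $V=(\Gamma W)^\top F+(\Pi W)^\top N$ is $C$-sub-Gaussian, and $M=(\operatorname{Cov}F)\Gamma W+O(\rho)$. This proves (i).

(ii) Condition on blocks 1 and 2. By (T1), $\|\mathbf N_3\|\le C\nu\sqrt n$ and $\|\mathbf V_3\|\le C\sqrt n$. Every partial sum of $n^{-1}\omega_kN_kV_k^\top$ therefore has norm at most $2n^{-1}\|\mathbf N_3\|\|\mathbf V_3\|\le C\nu$. Moreover $|N_k|\le C\nu\sqrt n$, $|V_k|\le C\sqrt n$ and $\|P[NV^\top]\|\le C$. These bounds give (7).

(iii) Put
$$M_3=\frac1n\sum_{I_3}\omega_kF_kV_k^\top,\qquad \tilde E=\frac1n\sum_{I_3}\omega_kN_kV_k^\top M_3^{-1}\Lambda^{-1}.$$
By (4) and (T2), $M_3=M+O(\lambda)$. Hence $\tilde E=E_n+O(\rho\lambda+1/r)$.

Because $\Gamma N=0$, we have the identity $B^\top X=M_3^\top\Lambda(F+\tilde E^\top N)$. The possibly ill-conditioned factor $M_3^\top\Lambda$ therefore cancels in $\hat U$:
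$$\hat U=M_4^{-1}(F+\tilde E^\top N),\qquad M_4=\frac1n\sum_{I_4}(F_k+\tilde E^\top N_k)V_k^\top .$$

Applying (T2) to block 4 gives $M_4=M+\tilde E^\top P[NV^\top]+O(\lambda)$. Each entry of $E_n^\top P[NV^\top]$ is an average of independent centred sub-exponential variables of scale $C/r$, and so is $O(\lambda)$. Hence $M_4=M+O(\lambda+1/r)$. The claim follows with
$$J=(MM_4^{-1}-I)(F+\tilde E^\top N)+(\tilde E-E_n)^\top N.\qquad∎$$

From now on we condition on blocks 1 and 2, on the event in (i). This fixes $h$. We work under the conditions
$$s\lambda^2\le c_0,\qquad \rho+\lambda\le c_0h,\tag{8}$$
where $c_0$ is a small constant. The constants $C$ below do not depend on $c_0$. We can therefore choose $c_0$ so that each factor $\exp(C|x|^2/h^2)$ that occurs, with $x$ of size $C(\rho+\lambda)$, has $L_{32m}$ norm at most 2.

### 3.2 Cancellation of the proxy error

Near the threshold the error $Q$ can be of constant order. The next lemma shows that it nevertheless biases analytic functions only by $O(\lambda)$.

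**Lemma 6.** Let $G(x)$ be a function of $x\in\mathbb C^q$ and of the fresh observation, not depending on block 3 or on the weights. Suppose that $G$ is entire in $x$, that $G(0)=0$, and that
$$|\nabla G(x)|\le Ae^{C|x|^2/h^2}\quad\text{with}\quad\|A\|_{L_4}\le C .$$
Then for $t\ge1$, the probability that (7) holds and $|PG(Q)|>Ct\lambda$ is at most $C(pn)^{-t}$.

*Proof.* Cauchy's estimate on discs of radius $h$ gives $\|\nabla^2G(x)\|\le Ch^{-1}Ae^{C|x|^2/h^2}$. So on any ball $\|E\|\le C\rho$ in $\mathbb C^{p\times q}$, the function $\mathcal G(E)=PG(E^\top N)$ is holomorphic, with gradient
$$D(E)=P\big[N\,\nabla G(E^\top N)^\top\big].$$
Testing against unit vectors and using Hölder's inequality, we obtain on such a ball
$$\|D(E)\|\le C,\qquad \big|\mathcal G(E+\xi)-\mathcal G(E)-\operatorname{tr}\{\xi^\top D(E)\}\big|\le C\|\xi\|^2/h.\tag{9}$$

Write
$$\mathcal G(E_k)-\mathcal G(E_{k-1})=\omega_k\operatorname{tr}\{\xi_k^\top D(E_{k-1})\}+R_k .$$
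Set both terms on the right to zero unless $E_{k-1}$ obeys (7). Also set $R_k$ to zero unless $\xi_k$ obeys (7). On the event (7), the modified terms still sum to $\mathcal G(E_n)=PG(Q)$.

The first terms are martingale differences, because $\xi_k$ is centred and is independent of $\omega_k$ and of the past. By (9), each is a sum of boundedly many centred products of sub-Gaussian variables. Its conditional sub-exponential scale is $C/(nr)$.

For $R_k$, fix the past and the $k$th observation. Unless it was set to zero, $R_k$ is a power series in $\omega_k$ that converges on $|\omega_k|<3$ and has no constant or linear term. By (4) its mean is zero. So the $R_k$ are also martingale differences. By (7), (8) and (9),
$$|R_k|\le\frac{C\rho^2(1+|V_k|)^2}{nh}\le\frac{C(1+|V_k|^2)}n .$$
Applying (T2) to both martingales proves the lemma. ∎

### 3.3 A uniform deviation bound

**Lemma 7.** Let $\mathcal D\subset\mathbb R^q$ be a centred ball of radius $C$. Let $\phi(t,d)$ be a real function on $\mathbb R\times\mathcal D$ that depends on the observation. Suppose that $\phi(0,0)=0$ and that $\phi$ is $A$-Lipschitz, with $\|A\|_{L_{8m}}\le C$. Then with high probability, for all $\|\Delta\|_1\le2/\lambda$ and $d\in\mathcal D$,
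$$|(P_n-P)\phi(X^\top\Delta,d)|\le C\lambda(\|\Delta\|_1+|d|+\lambda).$$

*Proof.* Write $X^{(j)}$ for the $j$th coordinate of $X$. With high probability $P_nA^4\le C$, because the $2m$th moment of $(P_n-P)A^4$ is $O(n^{-m})$. Also $\max_jP_n(X^{(j)})^2\le C$ by (T2).

We first truncate. Since
$$|\phi(X^\top\Delta,d)|\,\mathbf 1\{A>1/\lambda\}\le\lambda A^2(|X^\top\Delta|+|d|),$$
Cauchy–Schwarz bounds the $P_n$- and $P$-means of this part by $C\lambda(\|\Delta\|_1+|d|)$. So we may assume $A\le1/\lambda$.

Let $\sigma$ be a random sign and let $T\in\{1,X^{(1)},\dots,X^{(p)}\}$. Then
$$\mathbb Ee^{4\lambda\sigma AT}\le1+16\lambda^2P[A^2T^2e^{4|T|}]\le e^{C\lambda^2}.$$
Fix $d$ and $R$, and let $S_R$ be the supremum of $|(P_n-P)\{\phi(X^\top\Delta,d)-\phi(0,d)\}|$ over $\|\Delta\|_1\le R$. Symmetrisation and (T3) give
$$\mathbb Ee^{n\lambda S_R/R}\le\mathbb E\exp\Big(4\lambda\max_j\Big|\sum_i\sigma_iA_iX_i^{(j)}\Big|\Big)\le2pe^{Cn\lambda^2}.$$
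Hence $S_R\le t\lambda R$, except with probability $(pn)^{C-t}$. The same argument with $T=1$ gives $|(P_n-P)\phi(0,d)|\le t\lambda|d|$.

Take $t$ to be a large constant. Apply a union bound over the radii $R=2^j\lambda\le4/\lambda$, $j\ge0$, and over a $1/n$-net of $\mathcal D$ with at most $(Cn)^q$ points. The discretisation error is at most $(P_nA+PA)/n\le C\lambda^2$. ∎

### 3.4 Completion of the proof

Put $\theta^*=(\beta^0,M^\top\delta^0)$. Lemma 7 with $\phi=|t|$ shows that $P_n|X^\top\beta|$ and $P|X^\top\beta|$ differ by at most $C$ whenever $\|\beta\|_1\le1/\lambda$. We also have $\|\beta^0\|_1\le C\sqrt s\le1/\lambda$ and $\|X^\top\beta^0\|_{L_2}\le2K$. So we can choose $C_2$ such that $\theta^*\in\Theta$. By the comparability of norms, $\|X^\top\beta\|_{L_2}\le C$ throughout $\Theta$.

For $\theta\in\Theta$ define
$$\Delta=\beta-\beta^0,\qquad b=M^{-\top}\delta,\qquad d=b-\delta^0,$$
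$$\eta^*=X^\top\beta^0+F^\top\delta^0,\qquad u=X^\top\Delta+F^\top d,\qquad \ell=\|u\|_{L_2}.$$
Then $|b|+|d|+\ell\le C$ and $\|\eta^*-\eta\|_{L_2}\le Cr^{-1/2}$. We have $u=X^\top v$, where $v=\Delta+\Gamma^\top\Lambda^{-1}d$ and $\Gamma v=\Gamma\Delta+d$. So (6) and the bound on the columns of $\Gamma$ give
$$|\Delta|^2\le C(\ell^2+1/r),\qquad |d|\le C(\ell+\|\Delta\|_1).\tag{10}$$

Abbreviate $\psi(Y,z)$ to $\psi(z)$. By Lemma 5(iii),
$$\langle\nabla\mathcal L(\theta),\theta-\theta^*\rangle=P_n\operatorname{Re}\Phi(Q+J),\qquad \Phi(x)=\psi(\eta^*+u+x^\top b)\,(u+x^\top d).$$

Write $H(x)$ for any envelope of the form $C(1+|Y|)e^{C|x|^2/h^2}$. By (2) and Cauchy's estimate, for all real $t$,
$$\big(|\psi|+|\psi'|+h|\psi''|\big)(t+x^\top b)\le H(x).\tag{11}$$
Factors of $|x|/h$ can be absorbed into $H(x)$. We now make four estimates, each uniform over $\Theta$.

**(a) Sampling error.** Put $\zeta=X^\top\beta^0+(M\hat U)^\top\delta^0$. Then $\operatorname{Re}\Phi(Q+J)=\phi(X^\top\Delta,d)$, where
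$$\phi(t,d)=\operatorname{Re}\{\psi(\zeta+z)z\}\quad\text{at } z=t+(M\hat U)^\top d .$$
We have $|z|\le|\zeta+z|+|\zeta|$ and $|\operatorname{Im}(\zeta+z)|\le C|Q+J|$. So (2) shows that $\phi$ is Lipschitz with constant
$$A=(1+|\zeta|)(1+|M\hat U|)H(Q+J).$$
This has bounded $L_{8m}$ norm. Lemma 7 gives
$$|(P_n-P)\operatorname{Re}\Phi(Q+J)|\le C\lambda(\|\Delta\|_1+|d|+\lambda).$$

**(b) Removing $J$.** By (11), $|\nabla\Phi(x)|\le H(x)(|u|+|d|)$. Hölder's inequality gives
$$|P\Phi(Q+J)-P\Phi(Q)|\le C(\lambda+1/r)(\ell+|d|).$$

**(c) Removing $Q$.** Start from
$$\Phi(x)-\Phi(0)=\{\psi(\eta^*+u+x^\top b)-\psi(\eta^*+u)\}\,u+\psi(\eta^*+u+x^\top b)\,x^\top d .$$
Expanding in $u$ and using the bound on $\psi''$ in (11), we get
$$|\Phi(x)-\Phi(0)-G_0(x)^\top d-G_1(x)u|\le H(x)\,|x|\,u^2/h,\tag{12}$$
where
$$G_0(x)=\psi(\eta^*+x^\top b)\,x,$$
$$G_1(x)=\psi(\eta^*+x^\top b)-\psi(\eta^*)+\psi'(\eta^*+x^\top b)\,x^\top(b-\delta^0).$$

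Consider the coordinates of $G_0$, and the products of $G_1$ with the coordinates of $X$ and of $F$. These $p+2q$ functions depend on $\theta$ only through $b$. By (11), each satisfies the hypotheses of Lemma 6, and its $P$-mean at $x=Q$ is $C$-Lipschitz in $b$.

Apply Lemma 6 with $t=m+q+1$ at each point of a $1/n$-net for $b$. With high probability, all these means are $O(\lambda)$, uniformly in $b$. Taking the $P$-mean of (12) at $x=Q$ now gives
$$|P\Phi(Q)-P\Phi(0)|\le C\lambda(\|\Delta\|_1+|d|)+C(\rho/h)\ell^2 .$$

**(d) Curvature.** By (3) and $\mathbb E[Y\mid X,U]=f(\eta)$,
$$P\Phi(0)\ge P\big[w(\eta^*+u)\{f(\eta^*+u)-f(\eta^*)\}u\big]-C(a+r^{-1/2})\ell .$$
The integrand is nonnegative. On the event $\{|\eta^*|\le T,\ |u|\le T\}$ it is at least $e^{-4T^2}\kappa(2T)u^2$. The complement of this event has probability at most $C/T^2$. Since $\|u\|_{L_4}\le C\ell$, the complement carries at most half of $Pu^2$ when $T$ is a large constant. Hence
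$$P\Phi(0)\ge c\ell^2-C(a+r^{-1/2})\ell .$$

**Conclusion.** Add (a)–(d), taking $c_0$ small enough to absorb $C(\rho/h)\ell^2$. Use $(\ell+|d|)/r\le C/r$, then (10) and Young's inequality. For all $\theta\in\Theta$ we obtain
$$\langle\nabla\mathcal L(\theta),\theta-\theta^*\rangle\ge c|\Delta|^2-C'\lambda\|\Delta\|_1-C(\lambda^2+1/r+a^2).$$

Set $C_3=2C'$. Apply this inequality at $\hat\theta$, and apply (5) with $\theta=\theta^*$. If $S$ is the support of $\beta^0$, then $\|\beta^0\|_1-\|\hat\beta\|_1\le2\|\Delta_S\|_1-\|\Delta\|_1$. Therefore
$$c|\Delta|^2+C'\lambda\|\Delta\|_1\le4C'\lambda\sqrt s\,|\Delta|+C(\lambda^2+1/r+a^2).$$
It follows that
$$|\Delta|^2+\lambda\|\Delta\|_1\le C(s\lambda^2+1/r+a^2).$$

It remains to check (8) and to bound $a$. For the three named links, $h=1/3$ and $a=0$, and (8) follows from the hypotheses of the theorem.

For an $\alpha$-smooth link, use $\hat r\asymp r$ to choose $C_4$ such that $C_4(\nu/\hat r+\lambda)\ge(\rho+\lambda)/c_0$. With suitable constants in the hypotheses of the theorem, the left side is at most $1/3$, so (8) holds. Finally,
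$$a^2\le C(\rho+\lambda)^{2\alpha}\le C\Big[\Big(\frac p{nr^2}\Big)^\alpha+\frac1r+\lambda^2\Big].\qquad∎$$

## 4. Proof of Theorem 2

In Sections 4.1–4.3, the law of $Y$ given $(X,U)$ is $\mathcal R_\eta=N(f(\eta),1)$. For the logistic and probit links we may instead take $\mathcal R_\eta=\operatorname{Bernoulli}(f(\eta))$. In each case
$$\mathrm{KL}(\mathcal R_\eta,\mathcal R_{\eta'})\le C(\eta-\eta')^2 .$$
In the binary cases this holds because $\log f$ and $\log(1-f)$ have bounded second derivatives. It suffices to prove each of the three terms in (a) separately.

### 4.1 The term $1/r$

Choose $\gamma\in\mathbb R^p$ with $\gamma_1=0$, all other entries equal, and $|\gamma|^2=2r$. Let
$$\eta\sim N(0,1),\qquad X\mid\eta\sim N(\gamma\eta,I),\qquad Y\mid(X,\eta)\sim\mathcal R_\eta .$$
We represent this single law in two ways.

Let $t=1/(8\sqrt r)$, $\delta=\sqrt{1+t^2}$ and $\beta=\pm te_1$. Define
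$$U=(\eta-X^\top\beta)/\delta,\qquad \Gamma^\top=(\gamma-\beta)/\delta,\qquad Z=X-\Gamma^\top U .$$
Then $\eta=X^\top\beta+U\delta$, $U\sim N(0,1)$ and $\mathbb E[XU]=\Gamma^\top$. By joint normality, $Z$ is independent of $U$. Moreover
$$\operatorname{Cov}Z-I=(t^2\gamma\gamma^\top+\gamma\beta^\top+\beta\gamma^\top-\beta\beta^\top)/\delta^2$$
has norm below $1/2$. Finally $\Gamma\Gamma^\top=(2r+t^2)/(1+t^2)\in[r,2r]$ for both signs.

So both models belong to $\mathcal M_f(1,r)$ and generate the same data. Under one of them, any estimator errs by at least $t$ with probability at least $1/2$.

### 4.2 The term $s\log(p/s)/n$

Split $X=(X_A,X_B)$ into $p_1=\lfloor p/2\rfloor$ and $p_2=p-p_1$ coordinates. The sparse Varshamov–Gilbert bound gives a set $\mathcal B$ of $s$-sparse unit vectors in $\mathbb R^{p_1}$, with pairwise distances at least $1/2$ and $\log|\mathcal B|\ge cs\log(p/s)\ge4\log2$.

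We use Fano's inequality in the following form [11, Chapter 15]. Suppose that laws indexed by $\beta\in t\mathcal B$ have pairwise divergences at most $\frac14\log|\mathcal B|$. Then every estimator errs by at least $t/4$ with average probability at least $1/2$.

Take $(U,Z)$ standard normal, $X_A=Z_A$, $X_B=\gamma U+Z_B$ and $\eta=X_A^\top\beta$. Here $\gamma$ has equal entries and $|\gamma|^2=r$. The divergences are at most $Cnt^2$. So we may take $t^2=c\min\{1,s\log(p/s)/n\}$.

### 4.3 The factor $p/(nr^2)$

We may assume $r\le\sqrt{p/n}$. Give the loadings the prior $\gamma\sim N(0,\tau I_{p_2})$, where $\tau=4r/p_2$. For $r\le\sqrt p$ and large $p$,
$$\mathbb P\big(|\gamma|^2\ge2r,\ \|\gamma\|_\infty\le1\big)\ge0.99.\tag{13}$$

Let $(\eta,X_A,Z_B)$ be standard normal, and let $Y\sim\mathcal R_\eta$. For $t\le1$ and $\beta\in t\mathcal B$, put
$$\delta=\sqrt{1+t^2},\qquad U=(\eta-X_A^\top\beta)/\delta,\qquad X_B=\gamma U+Z_B .$$
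The vector $Z_A=X_A+\beta U/\delta$ is independent of $U$ and has covariance $I-\beta\beta^\top/\delta^2\succeq I/2$. So the model belongs to $\mathcal M_f(s,r)$ on the event in (13).

The law of $(\eta,X_A,Y)$ does not depend on $\beta$. Condition on its $n$ copies, and integrate out $\gamma$. The columns of $\mathbf X_B$ are then independent $N(0,I+\tau\mathbf u_\beta\mathbf u_\beta^\top)$ vectors, where $\mathbf u_\beta=(U_1,\dots,U_n)^\top$.

For covariances $\Sigma,\Sigma'\succeq I$, the sum of the two divergences between the centred normal laws is
$$\tfrac12\operatorname{tr}\{\Sigma^{-1}(\Sigma-\Sigma')\Sigma'^{-1}(\Sigma-\Sigma')\}\le\tfrac12\|\Sigma-\Sigma'\|_F^2 .$$
So the divergence between the mixtures indexed by $\beta$ and $\beta'$ is at most
$$\tfrac12p_2\tau^2\,\mathbb E\big[|\mathbf u_\beta-\mathbf u_{\beta'}|^2(|\mathbf u_\beta|+|\mathbf u_{\beta'}|)^2\big]\le Cr^2n^2t^2/p .$$
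Fano's inequality applies with
$$t^2=c\min\Big\{1,\ \frac{s\log(p/s)}n\cdot\frac p{nr^2}\Big\}.$$
Discarding the values of $\gamma$ outside (13) costs probability at most $0.01$. This proves (a).

### 4.4 Proof of (b)

We make the link and the density of $U$ oscillate at a frequency too high for the data to resolve. The product of the two oscillations then imitates a change in $\beta^0$.

**The two models.** Let $C_0$ be a large constant, and put
$$\varrho=\frac{\sqrt{p/n}}r\le1,\qquad h=\frac{\varrho}{C_0\sqrt{\log n}},\qquad a=\frac{h^\alpha}2,\qquad f(x)=x+a\sin(x/h).$$
This link is $\alpha$-smooth, and $1/2\le f'\le3/2$. Put $\beta_1=\pi h/2$ and $\beta_0=\beta_1+a/2$.

The covariates are $X=(z,X_B)$, where $z$ is a random sign, $X_B=\gamma U+Z_B$ and $Z_B\sim N(0,I_{p-1})$. The variables $z$, $U$ and $Z_B$ are independent. We use the prior $\gamma\sim N(0,\tau I)$ with $\tau=4r/(p-1)$, for which (13) again holds.

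In model 0, $U$ has density $\varphi$. In model 1 it has density
$$\varphi(u)\{1+\cos(u/h)\}/(1+\epsilon_h),\qquad \epsilon_h=e^{-1/(2h^2)}\le n^{-C_0^2/2}.$$

In both models $Y=\beta_0z+U+G+\sigma$, where $G$ is an independent standard normal variable. In model $j$, the variable $\sigma\in\{-1,1\}$ has conditional mean $\mu_j=f(\beta_jz+U)-\beta_0z-U$ given $(X,U)$. Explicitly,
$$\mu_0=a\sin\{(\beta_0z+U)/h\},\qquad \mu_1=az\{\cos(U/h)-\tfrac12\}.$$
Thus $\mathbb E[Y\mid X,U]=f(\beta_jz+U)$ in model $j$.

In both models $U$ is symmetric, has density at most $2\varphi$, and has variance in $[1/2,1]$. After rescaling $U$ to unit variance, both models belong to $\mathcal M_f(1,r)$ on the event in (13).

Since $(1+\cos x)(\cos x-\frac12)=\frac12(\cos x+\cos2x)$, the density of $(z,\sigma,U)$ in either model has the form
$$\tfrac14\varphi(u)\Big\{1+O(\epsilon_h)+\sum_{k\in\{\pm1,\pm2\}}c_k(z,\sigma)e^{iku/h}\Big\},\qquad |c_k|\le C.\tag{14}$$

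**Switching one observation.** We bound the total variation distance between the two mixtures by switching the observations from model 0 to model 1 one at a time.

When switching observation $j$, reveal $(z_l,\sigma_l,G_l,U_l,X_{B,l})$ for all $l\ne j$. The posterior law of $\gamma$ is $N(\bar\gamma,vI)$, with $v=\tau/(1+\tau\sum_{l\ne j}U_l^2)$. Given the $U_l$, we have $\bar\gamma\sim N(0,(\tau-v)I)$ and $\tau-v\le\tau^2\sum_{l\ne j}U_l^2$. So, except with probability $Ce^{-cn}$,
$$|\bar\gamma|^2\le Cp\tau^2n\le C/\varrho^2 .$$

Given also $(z_j,\sigma_j)$ and $U_j=u$, the pair $(Y_j-\beta_0z_j-\sigma_j,\ X_{B,j})$ has the density $\pi_u$ of
$$N(u,1)\otimes N\big(u\bar\gamma,(1+vu^2)I\big).$$
By (14), it remains to bound the $L_1$ norm of $\int\varphi(u)e^{iku/h}\pi_u\,du$ for $k=\pm1,\pm2$.

**Shifting the contour.** Put $t=\varrho\sqrt{\log n}$. For large $n$ we have $vt^2\le1/2$, so $\operatorname{Re}(1+vu^2)\ge1/2$ on the strip $|\operatorname{Im}u|\le t$. The integrand is holomorphic there and decays at infinity. We may therefore move the contour to $\operatorname{Im}u=t\operatorname{sgn}k$.

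Consider a univariate normal density with complex mean $\mu$ and complex variance $A+iB$, where $A>0$. Completing the square shows that its $L_1$ norm is
$$(1+B^2/A^2)^{1/4}\exp\{(\operatorname{Im}\mu)^2/(2A)\}.$$
Consequently, for real $u$,
$$\|\pi_{u\pm it}\|_{L_1}\le\exp\{t^2/2+t^2|\bar\gamma|^2+4pv^2t^2u^2\}.$$
Here $4pv^2t^2\le C\log n/n\le1/4$. Also $|\varphi(u\pm it)|=\varphi(u)e^{t^2/2}$. Hence
$$\Big\|\int\varphi(u)e^{iku/h}\pi_u\,du\Big\|_{L_1}\le\sqrt2\exp\{-t/h+t^2+t^2|\bar\gamma|^2\}\le\sqrt2\,n^{C-C_0},$$
where $C$ does not depend on $C_0$.

Summing over the $n$ switches, the total variation distance is at most $Cn(n^{C-C_0}+\epsilon_h+e^{-cn})$. This is below $0.1$ when $C_0$ and $n$ are large.

By Le Cam's two-point inequality, under one of the mixtures any estimator errs by at least $(\beta_0-\beta_1)/2=h^\alpha/8$ with probability at least $0.45$. Discarding the values of $\gamma$ outside (13) costs at most $0.01$. Since $h^{2\alpha}\asymp\{p/(nr^2\log n)\}^\alpha$, part (b) follows. ∎

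## 5. Scope

Theorem 1 concerns a new estimator, and I do not claim that generalised LAVA attains these rates. As in [1], the number of confounders is bounded and the tuning constants depend on the sub-Gaussian constants. Two questions remain open: the exact minimax rate for $r\ll\sqrt{p/n}$, where Theorem 2 rules out the oracle rate, and the logarithmic gap for Hölder links.

## References

1. Y. Wang and R. D. Shah. Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274, 2025.
2. J. Ouyang, K. M. Tan and G. Xu. High-dimensional inference for generalized linear models with hidden confounding. *J. Mach. Learn. Res.* 24, 2023.
3. D. Ćevid, P. Bühlmann and N. Meinshausen. Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* 21, 2020.
4. Z. Guo, D. Ćevid and P. Bühlmann. Doubly debiased lasso: high-dimensional inference under hidden confounding. *Ann. Statist.* 50, 2022.
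5. J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 2005.
6. A. R. Zhang, T. T. Cai and Y. Wu. Heteroskedastic PCA: algorithm, optimality, and applications. *Ann. Statist.* 50, 2022.
7. L. A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* 18, 1989.
8. S. J. Novick and L. A. Stefanski. Corrected score estimation via complex variable simulation extrapolation. *J. Amer. Statist. Assoc.* 97, 2002.
9. C. Butucea and M.-L. Taupin. New M-estimators in semi-parametric regression with errors in variables. *Ann. Inst. H. Poincaré Probab. Statist.* 44, 2008.
10. P.-L. Loh and M. J. Wainwright. Regularized M-estimators with nonconvexity: statistical and algorithmic theory for local optima. *J. Mach. Learn. Res.* 16, 2015.
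11. M. J. Wainwright. *High-Dimensional Statistics: A Non-Asymptotic Viewpoint.* Cambridge University Press, 2019.
12. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
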